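\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bM}{\mathbf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\vep}{\varepsilon}

\title[Equilibrium states for sectional-hyperbolic attractors]{A short proof of the uniqueness of equilibrium states for sectional-hyperbolic attractors}
\author{Claude}
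\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacifico, Yang and Yang proved that a H\"older potential on a sectional-hyperbolic attractor of a $C^1$ vector field has a unique equilibrium state, provided that no point mass at a singularity is an equilibrium state and that the attractor satisfies a topological assumption which holds for the classical Lorenz attractor. We give a short proof of this theorem, existence included. It uses no cross-sections, no local analysis at the singularities and no pressure estimate for bad orbit segments. It also shows that the singularities need not be hyperbolic, and that every H\"older potential has at most one non-atomic ergodic equilibrium state, as those authors conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lorenz system~\cite{Lo}
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z
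\]
is the standard example of a chaotic flow whose regular orbits accumulate on a \emph{singularity}, that is, on a zero of the vector field. Its attractor was first understood through geometric models~\cite{ABS,GW}, and Tucker~\cite{Tu} proved that it exists for the equation itself. The attractor is not uniformly hyperbolic. The weaker structure that it does have was isolated in~\cite{MPP} for three-dimensional flows, and is known in arbitrary dimension as sectional hyperbolicity~\cite{LGW,MM}.

Let $(f_t)$ be the flow of a vector field $X$, let $\Lambda$ be a compact invariant set, and let $\phi$ be a continuous function. An \emph{equilibrium state} of $\phi$ is an invariant probability measure on $\Lambda$ that attains the pressure
\[
P(\phi)=\sup_\mu\Big\{h_\mu(f_1)+\int\phi\,d\mu\Big\},
\]
the supremum being over all such measures. For uniformly hyperbolic systems and H\"older potentials there are two classical routes to uniqueness, through Markov partitions~\cite{BR} and through specification~\cite{B74}. Pacifico, Yang and Yang carried the second route over to singular flows. The following is their main theorem~\cite[\S1.1]{PYY}; the terms are defined in Section~\ref{ss.statement}.

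\begin{main}[Pacifico--Yang--Yang]\label{m.A}
Let $\Lambda$ be a sectional-hyperbolic attractor of a $C^1$ vector field $X$ on a closed manifold $\bM$ of dimension at least three, and let $\phi:\bM\to\RR$ be H\"older continuous. Suppose that:
\begin{enumerate}
\item[(A)] every singularity in $\Lambda$ is hyperbolic;
\item[(B)] $\Lambda$ contains a hyperbolic periodic orbit $\gamma$ such that
\begin{enumerate}
\item[(B1)] the stable leaf $\cF^s(x)$ of every regular point $x\in\Lambda$ has a transverse intersection with $W^u(\gamma)$, and
\item[(B2)] $\Lambda$ is contained in the closure of $W^s(\gamma)$;
\end{enumerate}
\item[(C)] $\phi(\sigma)<P(\phi)$ for every singularity $\sigma\in\Lambda$.
\end{enumerate}
Then $\phi$ has exactly one equilibrium state on $\Lambda$.
\end{main}

The proof in~\cite{PYY} verifies an improved form~\cite{PYY22} of the Climenhaga--Thompson criterion~\cite{CT}. For this it needs the almost expansivity established in~\cite{PYY21}, Liao's scaled tubular neighborhoods, two systems of fake foliations and the transition between them near each singularity, two kinds of Pliss times, and a pressure gap for the orbit segments that are not good. The method was later extended to star flows~\cite{PYY25}.

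There are other approaches in more restrictive settings. In dimension three, Leplaideur~\cite{Le} obtained uniqueness among the measures that do not charge the singularities. For $C^{1+\beta}$ vector fields, Li and Liu~\cite{LL} and Buzzi, Crovisier, Lima, Luo and Yang~\cite{BCLLY} recently constructed countable Markov partitions in the presence of singularities. They deduced that a homoclinic class of such measures contains at most one ergodic equilibrium state. These codings use Pesin charts and do not apply to vector fields that are only $C^1$.

In this article we prove Theorem~\ref{m.A} directly. We quote the stable manifold theorem and classical ergodic theory, and no result from the papers discussed in the last two paragraphs.

\subsection{Statement of the main result}\label{ss.statement}
We write $x_t=f_t(x)$, and use superscripts to enumerate points. The set of singularities is $\Sing(X)$, and all other points are \emph{regular}. An \emph{attractor} is a transitive compact invariant set of the form $\Lambda=\bigcap_{t>0}f_t(U)$, where $U$ is a neighborhood of $\Lambda$.

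\begin{definition}
A compact invariant set $\Lambda$ is \emph{sectional-hyperbolic} if there are a continuous invariant splitting $T_\Lambda\bM=E^{ss}\oplus F^{cu}$ and constants $C,\lambda>0$ such that, for all $x\in\Lambda$, all $t\ge0$ and all two-dimensional subspaces $H\subset F^{cu}(x)$,
\begin{gather*}
\|Df_t|_{E^{ss}(x)}\|\le Ce^{-\lambda t},\qquad
\|Df_t|_{E^{ss}(x)}\|\,\|Df_{-t}|_{F^{cu}(x_t)}\|\le Ce^{-\lambda t},\\
|\det Df_t|_H|\ge C^{-1}e^{\lambda t}.
\end{gather*}
\end{definition}

Theorem~\ref{m.A} follows from a statement in which neither (A) nor (C) appears.

\begin{main}\label{m.B}
Let $\Lambda$ be a sectional-hyperbolic attractor of a $C^1$ vector field on a closed manifold, and assume \textup{(B)}. Then:
\begin{enumerate}
\item the map $\mu\mapsto h_\mu(f_1)$ is upper semi-continuous on the invariant probability measures of $\Lambda$, so every continuous function has an equilibrium state;
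\item a H\"older continuous function has at most one ergodic equilibrium state that is not the point mass at a singularity.
\end{enumerate}
\end{main}

\begin{remark}
Part (2) proves the conjecture stated in~\cite[\S1.1]{PYY}. To our knowledge it is new for $C^1$ vector fields in arbitrary dimension. On the other hand, our argument is by contradiction, and does not yield the Gibbs estimates that come with the Climenhaga--Thompson construction.
\end{remark}

\begin{remark}
In~\cite{PYY}, Theorem~\ref{m.A} is applied to the Lorenz equation and to a $C^1$ open and dense set of vector fields, by checking its assumptions with the help of~\cite{Tu} and~\cite{CY} respectively. Those verifications are independent of how the theorem is proved, and we do not repeat them.
\end{remark}

\subsection{Structure of the paper and sketch of the proof}
Section~\ref{s.flows} collects the basic geometry and introduces \emph{blocks}. These are compact sets of recurrent points along whose orbits the speed $|X|$ decays at most at a small fixed exponential rate. A measure that does not charge $\Sing(X)$ gives most of its mass to a block. We shall only glue orbit segments that begin and end in one block.

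In Section~\ref{s.criterion} we show that such segments suffice for uniqueness. Given two ergodic equilibrium states, we follow a typical orbit of the first for time $n$ and then a typical orbit of the second for time $T-n$. The freedom to choose $n$ produces more orbits than the pressure allows. This idea is due to Pavlov~\cite{Pa19}, \cite[\S3]{Pa22}, who combines it with an upper bound on the partition sums of the whole system. In the Climenhaga--Thompson theory such a bound comes from the pressure gap. We replace it with Lemma~\ref{l.count}, a lower bound for the partition sums of the returns to a set, obtained by counting the ways to cut one long orbit. This is why no decomposition of orbit segments and no pressure gap are needed.

In Section~\ref{s.proof} we state two geometric theorems, on Bowen balls and on specification, and deduce Theorems~\ref{m.A} and~\ref{m.B}. The first of them also gives existence, by an argument in the spirit of~\cite{B72,Ne}. Upper semi-continuity was first proved in~\cite{PYY21} under (A); see~\cite{LTTY} for another proof for $C^{1+\beta}$ flows.

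The geometric theorems are proved in Sections~\ref{s.unstable}--\ref{s.spec}. As in~\cite{PYY}, the orbit $\gamma$ connects one segment to the next, and the shadowing orbit lies in $W^u(\gamma)$. We work inside this one manifold throughout. It is exactly tangent to $F^{cu}$, so the area spanned by a tangent vector and $X$ contracts uniformly in the past, however close the orbit comes to a singularity. This familiar consequence of sectional expansion is used in~\cite[\S4.1]{PYY} to find Pliss times. We combine it instead with slow recurrence, a standard device in non-uniform hyperbolicity (see for instance~\cite{ABV}), and integrate along paths. That takes the place of Poincar\'e maps, graph transforms and fake foliations.

\section{Preliminary I: Singular flows}\label{s.flows}

Throughout, $\Lambda$ is as in Theorem~\ref{m.B}, and $L\ge1$ is an upper bound for $|X|$ and $\|\nabla X\|$. The function $|X|$ is $L$-Lipschitz. Since $Df_tX(x)=X(x_t)$, we have
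\begin{equation}\label{e.L}
\|Df_t\|\le e^{L|t|},\qquad |X(x_t)|\ge e^{-L|t|}|X(x)|,\qquad d(x,x_t)\le L|t|.
\end{equation}

\subsection{The stable foliation}
We use the stable manifold theorem in the following form, valid for any partially hyperbolic attractor of a $C^1$ vector field~\cite[Proposition~3.2 and Theorem~4.2]{AM}. The bundle $E^{ss}$ extends to a continuous, invariant, uniformly contracted bundle over a forward invariant neighborhood of $\Lambda$, and the extension is tangent to an invariant topological foliation $\cF^s$ with $C^1$ leaves.

We extend $\cF^s$ by invariance to the basin of $\Lambda$. Let $d^s$ be the distance along leaves, and $\cF^s_\rho(x)$ the open $d^s$-ball of radius $\rho$. As the leaves are tangent to a continuous bundle, small balls are uniformly close to flat disks. So there are $r_0,\eta>0$ and $C_0\ge1$ such that, for $x$ within distance $r_0$ of $\Lambda$, the ball $\cF^s_{r_0}(x)$ has compact closure in its leaf and
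\begin{equation}\label{e.stable}
d^s(x,y)\le2d(x,y),\qquad d^s(x_t,y_t)\le C_0e^{-4\eta t}d^s(x,y)
\end{equation}
for all $y\in\cF^s_{r_0}(x)$ and $t\ge0$. These balls vary continuously. In particular, if $O\subset\bM$ is open and $\rho\le r_0$, then $\cF^s_\rho(x)\cap O\ne\emptyset$ is an open condition on $x\in\Lambda$.

\subsection{The unstable manifold of the periodic orbit}
Put $W=W^u(\gamma)$. This is an invariant, injectively immersed $C^1$ manifold, and $W\subset\Lambda$ because $\Lambda$ is an attractor. We give $W$ its manifold topology and its intrinsic distance $d_W$, whose open balls are denoted by $B_W(z,\rho)$. Backward orbits in $W$ converge to $\gamma$ for $d_W$, uniformly on compact sets. In general $W$ is not complete.

A vector outside $F^{cu}$ grows exponentially in the past. This does not happen to $X$, nor to vectors tangent to $W$. Hence $X\in F^{cu}$ on $\Lambda$, and $TW\subset F^{cu}$. Write $|v\wedge w|$ for the area spanned by two vectors. After adjusting $C_0$ and $\eta$, sectional expansion gives
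\begin{equation}\label{e.area}
|Df_{-s}v\wedge X(y_{-s})|\le C_0e^{-4\eta s}|v\wedge X(y)|
\end{equation}
for $y\in\Lambda$, $v\in F^{cu}(y)$ and $s\ge0$. In particular $F^{cu}/\langle X\rangle$ is expanded along $\gamma$. Comparing dimensions, we get
\[
T_yW=F^{cu}(y)\ \text{ for }y\in W,\qquad W^s(\gamma)=\bigcup_{p\in\gamma}\cF^s(p).
\]

\begin{lemma}\label{l.cross}
If $r_0$ is small enough, there is $C_1\ge1$ with the following property. Let $z\in W$ and $0<\rho\le r_0$, and suppose that $B_W(z,\rho)$ has compact closure in $W$. Then $\cF^s_\rho(y)$ meets $B_W(z,\rho)$ for every $y\in\bM$ with $d(y,z)\le\rho/C_1$.
\end{lemma}

\begin{proof}
Use the exponential chart at $z$, with coordinates in $E^{ss}(z)\oplus F^{cu}(z)$. The angle of this splitting is bounded below on $\Lambda$. By uniform continuity of the bundles, for small $r_0$ all tangent spaces of $B_W(z,\rho)$ have slope at most $1/2$ over $F^{cu}(z)$, and those of $\cF^s_\rho(y)$ have slope at most $1/2$ over $E^{ss}(z)$.

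Both balls have compact closure, so we can lift straight segments to them, starting at their centers. Thus, for a uniform $b>0$, the first ball contains the graph of a $\frac12$-Lipschitz map $g$ defined on the $b\rho$-ball about $0$ in $F^{cu}(z)$, with $g(0)=0$. Writing $y=(y^{ss},y^{cu})$, the second contains the graph of a $\frac12$-Lipschitz map $h$ defined on the $b\rho$-ball about $y^{ss}$, with $h(y^{ss})=y^{cu}$. If $C_1$ is large, then $|y^{ss}|,|y^{cu}|\le b\rho/4$. Then $h\circ g$ is a contraction of the closed ball of radius $b\rho/2$ into itself, and its fixed point gives an intersection.
\end{proof}

\subsection{Blocks}
The constant $\eta$ is now fixed.

\begin{definition}
A compact set $K\subset\Lambda$ is a \emph{block} if every $x\in K$ belongs to its own $\alpha$-limit set, and there is $c>0$ such that
\begin{equation}\label{e.block}
|X(x_s)|\ge ce^{-\eta|s|}\qquad\text{for all }x\in K,\ s\in\RR.
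\end{equation}
We always take $c\le\min_\gamma|X|$, and call $c$ the constant of $K$.
\end{definition}

The union of two blocks is a block.

\begin{lemma}\label{l.block}
If $\mu$ is an $f_1$-invariant probability measure on $\Lambda$ with $\mu(\Sing(X))=0$, then $\mu(K)>3/4$ for some block $K$.
\end{lemma}

\begin{proof}
By~\eqref{e.L}, the function $\log|X\circ f_1|-\log|X|$ is bounded. By Birkhoff's theorem, $\frac1n\log|X(x_n)|$ converges almost everywhere as $n\to+\infty$ and as $n\to-\infty$. Almost every point is regular and recurrent in both directions, so both limits are zero. Using~\eqref{e.L} again, $\inf_{s\in\RR}e^{\eta|s|}|X(x_s)|>0$ almost everywhere. For small $c$, the recurrent points at which this infimum is at least $c$ have measure greater than $3/4$. By inner regularity, so does a compact subset.
\end{proof}

\section{Preliminary II: A criterion without a pressure gap}\label{s.criterion}

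In this section $\Lambda$ may be any compact invariant set of $X$.

\subsection{Entropy and pressure}
Let $d_t(x,y)=\max_{0\le s\le t}d(x_s,y_s)$. A set is \emph{$(t,\delta)$-separated} if its points are at mutual $d_t$-distance greater than $\delta$. For functions $\phi$ and $\psi$ we write
\[
\Phi_t(x)=\int_0^t\phi(x_s)\,ds,\qquad\Psi_t(x)=\int_0^t\psi(x_s)\,ds,
\]
and $\|\cdot\|$ is the supremum norm. We use three classical facts.
\begin{itemize}
\item \emph{The variational principle}~\cite{BR,Wa}:
\[
P(\phi)=\sup_{\delta>0}\ \limsup_{t\to\infty}\frac1t\log\sup_E\sum_{x\in E}e^{\Phi_t(x)},
\]
where $E$ ranges over the $(t,\delta)$-separated subsets of $\Lambda$.
\item \emph{Katok's formula}~\cite[Theorem~1.1]{Ka}: if $\mu$ is ergodic for $f_1$, and $N(n,\delta)$ is the least number of $d_n$-balls of radius $\delta$ whose union has measure at least $1/3$, then
\[
h_\mu(f_1)=\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log N(n,\delta).
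\]
\item A measure that is ergodic for the flow is ergodic for $f_t$ for all but countably many $t$~\cite{PS}.
\end{itemize}

\subsection{Statement of the criterion}
Given a Borel set $K\subset\Lambda$, put
\[
\cG_t=K\cap f_{-t}(K),\qquad t\ge0.
\]
We consider the following properties of $K$.
\begin{enumerate}
\item[(I)] \emph{Specification.} For every $\delta>0$ there are $t_0,\tau>0$ such that, given $t_i\ge t_0$ and $x^i\in\cG_{t_i}$ for $1\le i\le k$, there are $y\in\Lambda$ and times $S_1=0,S_2,\dots,S_k$ with
\[
S_{i+1}-S_i-t_i\in[0,\tau]\quad(i<k),\qquad d_{t_i}(y_{S_i},x^i)\le\delta\quad(i\le k).
\]
\item[(II)] \emph{The Bowen property at scale $\vep$.} For every H\"older function $\psi$ there is $V$ such that $|\Psi_t(x)-\Psi_t(y)|\le V$ whenever $t\ge0$, $x\in\cG_t$, $y\in\Lambda$ and $d_t(x,y)\le\vep$.
\item[(III)] \emph{Bounded covering at scale $\vep$.} For every $\delta>0$ there is $N_\delta$ such that, for all $t\ge0$, each subset of $\cG_t$ of $d_t$-diameter at most $\vep$ is a union of $N_\delta$ sets of $d_t$-diameter at most $\delta$.
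\end{enumerate}
Properties (II) and (III) persist when $\vep$ is decreased.

\begin{theorem}\label{t.criterion}
Suppose that $K$ satisfies \textup{(I)}, and satisfies \textup{(II)} and \textup{(III)} at some scale $\vep>0$. Then a H\"older function $\phi$ has at most one ergodic equilibrium state $\mu$ with $\mu(K)>3/4$.
\end{theorem}

\subsection{Two counting lemmas}

\begin{lemma}\label{l.katok}
Assume \textup{(III)} at scale $\vep$, and let $\mu$ be ergodic for $f_1$. Suppose that for all large $n$ a Borel set $Y_n\subset\cG_n$ with $\mu(Y_n)\ge1/3$ is covered by $k_n$ sets of $d_n$-diameter at most $\vep$. Then $\liminf\frac1n\log k_n\ge h_\mu(f_1)$.
\end{lemma}

\begin{proof}
By (III), $N(n,2\delta)\le N_\delta k_n$ for every $\delta>0$. Apply Katok's formula.
\end{proof}

The next lemma is the main step. The point is that its bound does not depend on the set $A$.

\begin{lemma}\label{l.count}
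Assume \textup{(II)} and \textup{(III)} at scale $\vep$, and let $V$ be a constant in \textup{(II)} for $\phi$. Let $\mu$ be invariant under the flow and ergodic for $f_1$, with $h_\mu(f_1)+\int\phi\,d\mu=0$. Let $A\subset K$ be a Borel set with $\mu(A)>3/4$. For each integer $n\ge1$, let $E_n$ be a maximal $(n,\vep/4)$-separated subset of $A\cap f_{-n}(A)$, and put $a_n=\sum_{x\in E_n}e^{\Phi_n(x)}$. Then
\[
\liminf_{s\to0^+}\ s\sum_{n\ge1}a_ne^{-sn}\ \ge\ \frac{e^{-V}}2 .
\]
\end{lemma}

\begin{proof}
Fix $s>0$ and put $G=\sum_na_ne^{-sn}$. We show that $G\ge e^{-V}/(e^{2s}-1)$. We may assume that $G<\infty$. Take any $q>0$ with $qe^VG<1$.

A \emph{chain} is a finite nonempty sequence of pairs $(x^i,n_i)$ with $x^i\in E_{n_i}$. Its \emph{weight} is
\[
\prod_i qe^{V}e^{\Phi_{n_i}(x^i)-sn_i}.
\]
The total weight of all chains is $\sum_{k\ge1}(qe^VG)^k$, which is finite.

Fix $\beta>0$. Let $Y_n$ be the set of $y\in A\cap f_{-n}(A)$ such that $\Phi_n(y)\ge n(\int\phi\,d\mu-\beta)$ and the set of integers
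\[
J(y)=\{0<j<n:\ y_j\in A\}
\]
has at least $n/2$ elements. Since $\mu(A\cap f_{-n}(A))>1/2$, Birkhoff's theorem gives $\mu(Y_n)\ge1/3$ for large $n$. Let $F_n$ be a maximal $(n,\vep/2)$-separated subset of $Y_n$. By Lemma~\ref{l.katok}, $\#F_n\ge e^{n(h_\mu(f_1)-\beta)}$ for large $n$.

Given $y\in F_n$ and any subset $J\subset J(y)$, cut the orbit of $y$ over $[0,n]$ at the times in $J$. Each piece begins and ends in $A$. So if its length is $n_i$, its initial point is within $d_{n_i}$-distance $\vep/4$ of some $x^i\in E_{n_i}$. We obtain a chain, and by (II) its weight is at least $q^{\#J+1}e^{\Phi_n(y)-sn}$.

This chain determines $J$ through the lengths $n_i$. It also determines $y$, because two points with the same chain are within $d_n$-distance $\vep/2$. Summing over $y$ and $J$, we find that the total weight of all chains is at least
\[
\#F_n\cdot q(1+q)^{n/2}\,e^{n(\int\phi\,d\mu-\beta-s)}\ \ge\ q\big((1+q)^{1/2}e^{-s-2\beta}\big)^n
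\]
for all large $n$. Hence $1+q\le e^{2s+4\beta}$. As $\beta$ is arbitrary, $q\le e^{2s}-1$. This holds for every $q$ with $qe^VG<1$, which gives the claimed bound on $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.criterion}}
Suppose that $\mu\ne\mu'$ are ergodic equilibrium states, both giving $K$ measure greater than $3/4$. Multiplying $X$ and $\phi$ by the same positive constant affects neither the equilibrium states nor (I)--(III). So we may assume that $\mu$ and $\mu'$ are ergodic for $f_1$. Subtracting a constant from $\phi$, we may assume that $P(\phi)=0$. We shall show that $P(\phi)>0$.

\medskip\noindent\emph{Step 1: choice of constants.}
Take a Lipschitz function $\psi$ with $\int\psi\,d\mu=1$ and $\int\psi\,d\mu'=0$. Let $V$ be a constant in (II) for both $\phi$ and $\psi$. Let $t_0,\tau$ be given by (I) for $\delta=\vep/16$, and put
\[
b=e^{-V}/2,\qquad\zeta=\delta/L,\qquad Q=\tau/\zeta+2 .
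\]
Now fix $\beta>0$ so small that
\begin{equation}\label{e.beta}
\frac{b^2}{8\beta}>Q^2e^{2V+2\tau\|\phi\|}.
\end{equation}
By Birkhoff's theorem there is $B>0$ such that the sets
\begin{align*}
A&=\{x\in K:\ |\Psi_n(x)-n|\le\beta n+B\text{ for all }n\in\NN\},\\
A'&=\{x\in K:\ |\Psi_n(x)|\le\beta n+B\text{ for all }n\in\NN\}
\end{align*}
satisfy $\mu(A)>3/4$ and $\mu'(A')>3/4$. Let $E_n,a_n$ and $E'_n,a'_n$ be associated with $A$ and $A'$ as in Lemma~\ref{l.count}.

\medskip\noindent\emph{Step 2: an alphabet of large weight.}
For integers $T$ put $u_T=\sum_{t_0\le n\le T-t_0}a_na'_{T-n}$. The conclusion of Lemma~\ref{l.count} is unaffected if the terms with $n<t_0$ are dropped. Multiplying the two series, we get
\[
\liminf_{s\to0^+}\ s^2\sum_{T\ge1}u_Te^{-sT}\ge b^2 .
\]
Since $s^2\sum_{T\ge1}Te^{-sT}\to1$, it follows that $u_T\ge b^2T/2$ for infinitely many $T$. Fix such a $T$ with
\begin{equation}\label{e.T}
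\beta T\ge2B'+1,\qquad\text{where }B'=2B+2V+2(\tau+\zeta)\|\psi\|.
\end{equation}
Split the integers $n\in[t_0,T-t_0]$ into residue classes modulo $\lceil3\beta T\rceil\le4\beta T$. Let $I$ be a class that contributes most to $u_T$.

A \emph{letter} is a triple $(n,x,x')$ with $n\in I$, $x\in E_n$ and $x'\in E'_{T-n}$. Its weight is $e^{\Phi_n(x)+\Phi_{T-n}(x')}$. The total weight $Z$ of all letters satisfies
\begin{equation}\label{e.Z}
Z\ge\frac{u_T}{4\beta T}\ge\frac{b^2}{8\beta}.
\end{equation}

\medskip\noindent\emph{Step 3: gluing.}
A \emph{word} is a sequence of $N$ letters, and its weight is the product of their weights. A word lists $2N$ orbit segments, of lengths $t_1,\dots,t_{2N}$ with $t_{2j-1}+t_{2j}=T$. Apply (I) to obtain a point $y\in\Lambda$ and times $S_i$. The $2N$ shadowing intervals lie in $[0,T_N]$, where $T_N=N(T+2\tau)$, and leave out a set of length $2N\tau$. By (II),
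\begin{equation}\label{e.weight}
e^{\Phi_{T_N}(y)}\ge e^{-N(2V+2\tau\|\phi\|)}\cdot(\text{weight of the word}).
\end{equation}
The delays $\Delta_i=S_i-(t_1+\dots+t_{i-1})$ start at $0$ and have increments in $[0,\tau]$. Call the sequence $(\lfloor\Delta_i/\zeta\rfloor)_{i\le2N}$ the \emph{type} of the word. There are at most $Q^{2N}$ types. So the words of some type have total weight at least $(Z/Q^2)^N$.

\medskip\noindent\emph{Step 4: separation.}
Consider two different words of that type, with points $y,\tilde y$ and times $S_i,\tilde S_i$. Their corresponding delays differ by less than $\zeta$. Choose $j$ such that their $j$-th letters $(n,x,x')$ and $(\tilde n,\tilde x,\tilde x')$ are different.

Suppose that $n=\tilde n$. Then $|S_i-\tilde S_i|<\zeta$ for $i=2j-1$ and $i=2j$. For one of these $i$, the two words prescribe distinct points of the same $(t_i,\vep/4)$-separated set. Therefore
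\[
d_{T_N}(y,\tilde y)\ge d_{t_i}(y_{S_i},\tilde y_{S_i})>\vep/4-2\delta-L\zeta=\delta .
\]

Suppose that $n\ne\tilde n$, so that $|n-\tilde n|\ge3\beta T$. Put $S=S_{2j-1}$. All letters have the same total length $T$, so $|S-\tilde S_{2j-1}|<\zeta$. Thus, for either word, the union of the two shadowing intervals of the $j$-th letter differs from $[S,S+T]$ by a set of length at most $2(\tau+\zeta)$. By (II) and the definitions of $A$ and $A'$,
\[
|\Psi_T(y_S)-n|\le\beta T+B',\qquad|\Psi_T(\tilde y_S)-\tilde n|\le\beta T+B'.
\]
By~\eqref{e.T}, the two integrals differ by at least $1$. Hence $d_{T_N}(y,\tilde y)\ge1/(T\Lip\psi)$.

So the words of our type give distinct points, which form a $(T_N,\delta')$-separated set for some $\delta'>0$ independent of $N$. Let $N\to\infty$. By~\eqref{e.weight}, \eqref{e.Z} and~\eqref{e.beta},
\[
P(\phi)\ge\frac1{T+2\tau}\log\frac{Z}{Q^2e^{2V+2\tau\|\phi\|}}>0 .
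\]
This contradiction proves the theorem.\qed

\section{Proof of the main theorems}\label{s.proof}

\subsection{Bowen balls and specification on a block}
We return to the attractor $\Lambda$. The next two theorems are proved in Sections~\ref{s.bowen} and~\ref{s.spec}. Put $\vep_0=r_0/7$, and note that this scale does not depend on any block.

\begin{theorem}\label{t.bowen}
For every block $K$ there are $r_K,C_K>0$ with the following property. If $x\in\cG_t$ and $y\in\Lambda$ satisfy $d_t(x,y)\le\vep_0$ and $d(x_t,y_t)\le r_K$, then there is $\theta\in[-1,1]$ such that
\[
d(y_s,x_{s+\theta})\le C_K\big(e^{-2\eta s}+e^{-2\eta(t-s)}\big)\qquad\text{for }0\le s\le t.
\]
\end{theorem}

\begin{theorem}\label{t.spec}
Every block satisfies \textup{(I)}.
\end{theorem}

\begin{corollary}\label{c.bowen}
Every block $K$ satisfies \textup{(II)} at scale $\min\{\vep_0,r_K\}$ and \textup{(III)} at scale $\vep_0$.
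\end{corollary}

\begin{proof}
Let $\psi$ be H\"older. In the situation of Theorem~\ref{t.bowen}, integrating the estimate bounds $|\Psi_t(y)-\Psi_t(x_\theta)|$ independently of $x$, $y$ and $t$. Also $|\Psi_t(x_\theta)-\Psi_t(x)|\le2\|\psi\|$. This gives (II).

For (III), fix $\delta>0$ and choose $R>0$ with $2C_Ke^{-2\eta R}\le\delta/3$. Let $Y\subset\cG_t$ have $d_t$-diameter at most $\vep_0$. Take a finite partition of $\Lambda$ into cells of diameter at most $\min\{r_K,\delta e^{-LR}\}$, and split $Y$ according to the cells containing $y$ and $y_t$. In each nonempty piece fix a point $x$, so that Theorem~\ref{t.bowen} assigns a number $\theta(y)$ to every $y$ in the piece. Split again so that $\theta$ varies by at most $\delta/(3L)$ on each piece.

The number of pieces is bounded independently of $t$ and $Y$. Let $y,y'$ lie in the same piece. If $s\in[0,t]$ is within $R$ of $0$ or of $t$, then $d(y_s,y'_s)\le\delta$ by~\eqref{e.L}. For the remaining $s$ we have $d(y_s,y'_s)\le\delta/3+L|\theta(y)-\theta(y')|+\delta/3\le\delta$.
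\end{proof}

\subsection{Proof of Theorem~\ref{m.B}}
(1) Let $\xi$ be a finite Borel partition of $\Lambda$ into sets of $d_1$-diameter at most $\vep_0$. We claim that
\begin{equation}\label{e.gen}
h_\mu(f_1)=h_\mu(f_1,\xi)
\end{equation}
for every $f_1$-invariant probability measure $\mu$ on $\Lambda$. Each side is the average of its values on the ergodic components of $\mu$~\cite[Theorem~8.4]{Wa}, so we may assume that $\mu$ is ergodic for $f_1$. If $\mu(\Sing(X))>0$, then $\mu$ is a point mass and both sides vanish.

Otherwise take a block $K$ with $\mu(K)>3/4$, so that $\mu(\cG_n)>1/2$ for all $n$. The atoms of $\xi^n=\bigvee_{j=0}^{n-1}f_{-j}\xi$ have $d_n$-diameter at most $\vep_0$. Let $\beta>0$. By the Shannon--McMillan--Breiman theorem, for large $n$ a set of measure at least $5/6$ is covered by at most $e^{n(h_\mu(f_1,\xi)+\beta)}$ of these atoms. Its intersection with $\cG_n$ has measure at least $1/3$. Corollary~\ref{c.bowen} and Lemma~\ref{l.katok} give $h_\mu(f_1)\le h_\mu(f_1,\xi)+\beta$. This proves~\eqref{e.gen}.

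Given $\mu$, choose $\xi$ so that the boundaries of its atoms in $\Lambda$ have $\mu$-measure zero. Each function $\nu\mapsto\frac1nH_\nu(\xi^n)$ is then continuous at $\mu$. By~\eqref{e.gen} their infimum is $h_\nu(f_1)$, which is therefore upper semi-continuous at $\mu$.

(2) An ergodic measure that is not the point mass at a singularity gives measure zero to $\Sing(X)$. Let $\mu$ and $\mu'$ be two such equilibrium states. Lemma~\ref{l.block} provides a block for each. The union $K$ of these blocks has $\mu(K)>3/4$ and $\mu'(K)>3/4$. By Theorem~\ref{t.spec} and Corollary~\ref{c.bowen}, Theorem~\ref{t.criterion} applies to $K$. Hence $\mu=\mu'$.\qed

\subsection{Proof of Theorem~\ref{m.A}}
The entropy map is affine and, by Theorem~\ref{m.B}(1), upper semi-continuous. So the equilibrium states form a nonempty compact convex set whose extreme points are ergodic. By (C), none of them is the point mass at a singularity. By Theorem~\ref{m.B}(2) there is only one extreme point, and by the Krein--Milman theorem the set is a single point.\qed

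\section{Estimates on the unstable manifold}\label{s.unstable}

We measure the slow recurrence of the past of a point $y\in\Lambda$ by
\[
m(y)=\inf_{s\ge0}e^{\eta s}|X(y_{-s})| .
\]
By~\eqref{e.L} we have $m(y_u)\ge e^{-L|u|}m(y)$. The function $m$ is continuous on $W$. Indeed, on a compact subset of $W$ the backward orbits converge uniformly to $\gamma$, so the infimum may be taken over a bounded interval.

\subsection{Unstable balls of uniform size}
We first show that every vector of $F^{cu}$ contracts in the past once a suitable multiple of $X$ is subtracted.

\begin{lemma}\label{l.linear}
For every $c>0$ there is $C_2>0$ with the following property. If $y\in\Lambda$, $m(y)\ge c$ and $v\in F^{cu}(y)$, then there is a number $a(v)$, depending continuously on such $(y,v)$, with $|a(v)|\le C_2|v|$ and
\[
\big|Df_{-s}\big(v-a(v)X(y)\big)\big|\le C_2e^{-2\eta s}\,|v|\,|X(y_{-s})|\qquad\text{for all }s\ge0.
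\]
\end{lemma}

\begin{proof}
Write $Df_{-s}v=a_sX(y_{-s})+w_s$, with $w_s$ orthogonal to $X(y_{-s})$. By~\eqref{e.area} and $m(y)\ge c$,
\begin{equation}\label{e.w}
\frac{|w_s|}{|X(y_{-s})|}=\frac{|Df_{-s}v\wedge X(y_{-s})|}{|X(y_{-s})|^2}\le\frac{C_0L}{c^2}\,e^{-2\eta s}|v|.
\end{equation}
For $0\le u\le1$ we have $Df_{-s-u}v=a_sX(y_{-s-u})+Df_{-u}w_s$. So by~\eqref{e.L},
\[
|a_{s+u}-a_s|\le\frac{|Df_{-u}w_s|}{|X(y_{-s-u})|}\le e^{2L}\frac{|w_s|}{|X(y_{-s})|}.
\]
Hence $a_s$ converges to a limit $a(v)$, and $|a_s-a(v)|\le\mathrm{const}\cdot e^{-2\eta s}|v|$ with a constant that does not depend on $y$ or $v$. The convergence is locally uniform, so the limit is continuous. Together with $|a_0|\le|v|/c$ and~\eqref{e.w}, this gives both inequalities.
\end{proof}

\begin{proposition}\label{p.ball}
For every $c>0$ there are $C\ge1$ and $0<r\le\min\{r_0,1/C\}$ with the following property. Let $z\in W$ with $m(z)\ge c$, and let $0<\rho\le r$. Then:
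\begin{enumerate}
\item $m(y)\ge c/2$ for every $y\in B_W(z,\rho)$;
\item for every $y\in B_W(z,\rho)$ there is $\theta$ with $|\theta|\le C\rho$ and
\[
d_W(y_{\theta-s},z_{-s})\le C\rho\,e^{-2\eta s}\qquad\text{for all }s\ge0;
\]
\item $B_W(z,\rho)$ has compact closure in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_2\ge1$ be given by Lemma~\ref{l.linear} for $c/2$. Put $C=Le^LC_2$, and take $r\le\min\{r_0,1/C\}$ with $e^{2LC_2r}<2$. Let $\alpha:[0,1]\to W$ be a piecewise $C^1$ path from $z$ to $y$ of length less than $\rho$.

(1) Let $[0,u_0]$ be the largest initial interval on which $m\circ\alpha\ge c/2$. On this interval, Lemma~\ref{l.linear} gives $|Df_{-s}\alpha'(u)|\le2C_2|\alpha'(u)|\,|X(\alpha(u)_{-s})|$. Since $|X|$ is $L$-Lipschitz,
\[
\Big|\frac{d}{du}\log|X(\alpha(u)_{-s})|\Big|\le2LC_2|\alpha'(u)|\qquad\text{for every }s\ge0.
\]
Integrating, we get $m(\alpha(u_0))\ge ce^{-2LC_2\rho}>c/2$. As $m$ is continuous on $W$, this forces $u_0=1$.

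(2) We slide the path along the flow. Put
\[
\theta(u)=-\int_0^ua(\alpha'(v))\,dv,\qquad\hat\alpha(u)=f_{\theta(u)}(\alpha(u)),\qquad\theta=\theta(1).
\]
Then $|\theta(u)|\le C_2\rho\le1$. The path $\hat\alpha$ joins $z$ to $y_\theta$ in $W$, and
\[
\hat\alpha'(u)=Df_{\theta(u)}\big(\alpha'(u)-a(\alpha'(u))X(\alpha(u))\big).
\]
By Lemma~\ref{l.linear} and~\eqref{e.L}, $|Df_{-s}\hat\alpha'(u)|\le Ce^{-2\eta s}|\alpha'(u)|$. So the path $f_{-s}\circ\hat\alpha$ has length at most $C\rho e^{-2\eta s}$.

(3) Let $D$ be a compact neighborhood of $\gamma$ in $W$. Since $z_{-s}$ converges to $\gamma$ in $W$, we can fix $s$ so large that $D$ contains the closed $d_W$-ball of radius $e^{-2\eta s}$ about $z_{-s}$. By (2), $B_W(z,\rho)$ lies in the compact set $\bigcup_{|\theta|\le1}f_{s-\theta}(D)$.
\end{proof}

\subsection{Reaching the stable leaves of a block}
The next lemma is the only place where (B1) and (B2) are used.

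\begin{lemma}\label{l.reach}
Let $O\subset\bM$ be an open set that meets $\Lambda$, let $K$ be a block, and let $0<\delta\le r_0$. Then there is $\tau\ge2$ such that, for every $x\in K$, the set $f_u(O)$ meets $\cF^s_\delta(x)$ for some $u\in[1,\tau-1]$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $x\in\Lambda$ whose leaf $\cF^s(x)$ meets $\bigcup_{u\in\RR}f_u(O)$. This set is invariant. It is open in $\Lambda$, since $x\in\Sigma$ if and only if
\begin{equation}\label{e.reach}
\cF^s_{r_0}(x_t)\cap f_u(O)\ne\emptyset
\end{equation}
for some $t\ge0$ and $u\in\RR$. By (B2), $O$ meets the stable leaf of a point of $\gamma$, so $\gamma\subset\Sigma$. Being open and invariant, $\Sigma$ then contains $W$. By (B1) it contains every regular point of $\Lambda$.

Fix $x\in K$, and take $t,u$ as in~\eqref{e.reach}. Since $x$ is in its own $\alpha$-limit set, \eqref{e.reach} holds with $x_{-s}$ in place of $x$ for arbitrarily large $s$. Apply $f_{s-t}$. By~\eqref{e.stable}, $f_{u+s-t}(O)$ meets $\cF^s_\delta(x)$ when such an $s$ is large enough. Thus the relatively open sets $\{x\in K:\cF^s_\delta(x)\cap f_u(O)\ne\emptyset\}$, $u\ge1$, cover $K$. A finite subcover gives $\tau$.
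\end{proof}

\subsection{The main proposition}
We can now attach one orbit segment to the past of a point of $W$. By item (3) below, the operation can be repeated.

\begin{proposition}\label{p.main}
Let $K$ be a block with constant $c$, and let $\delta>0$. There are $t_0\ge1$ and $\tau>0$ with the following property. If $z\in W$, $m(z)\ge c/2$, $t\ge t_0$ and $x\in\cG_t$, then there are $z'\in W$ and $g\in[0,\tau]$ such that:
\begin{enumerate}
\item $d(z'_{-g-s},z_{-s})\le\delta e^{-2\eta s}$ for all $s\ge0$;
\item $d(z'_s,x_s)\le\delta e^{-4\eta s}$ for all $s\ge0$;
\item $m(z'_t)\ge c/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\delta\le\min\{r_0,c/(2L)\}$. Put $\delta'=\delta/(2C_0)$. Let $C,r$ be given by Proposition~\ref{p.ball} for $c/2$, and fix $\rho\in(0,r]$ with $C\rho\le\delta$ and $C_0\rho\le\delta'$. Cover $\Lambda$ by finitely many open sets of diameter at most $\rho/C_1$, each meeting $\Lambda$. Let $\tau$ satisfy Lemma~\ref{l.reach}, with $\delta'$, for all of these sets. Finally, choose $t_0\ge1$ with $e^{\eta t_0-L\tau}\ge2$.

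Let $O$ be a member of the cover that contains $z$. There are $q\in O$ and $u\in[1,\tau-1]$ with $q_u\in\cF^s_{\delta'}(x)$. By Proposition~\ref{p.ball}(3) and Lemma~\ref{l.cross}, there is a point
\[
y\in B_W(z,\rho)\cap\cF^s_\rho(q).
\]
Let $\theta\in[-1,1]$ be given by Proposition~\ref{p.ball}(2) for $y$. Set $z'=y_u$ and $g=u-\theta$. Then $z'_{-g}=y_\theta$, which gives (1). By~\eqref{e.stable},
\[
d^s(z',x)\le d^s(y_u,q_u)+d^s(q_u,x)<2\delta'=\delta/C_0,
\]
and a second application of~\eqref{e.stable} gives (2).

By (2) and~\eqref{e.block}, $L\,d(z'_s,x_s)\le\frac c2e^{-\eta s}\le\frac12|X(x_s)|$. Hence $|X(z'_s)|\ge\frac12|X(x_s)|$ for all $s\ge0$. Since $x_t\in K$, it follows that
\[
e^{\eta s}|X(z'_{t-s})|\ge c/2\qquad\text{for }0\le s\le t.
\]
For $s\ge t$, the left side is at least $e^{\eta t}m(z')\ge e^{\eta t-L\tau}m(y)$. This is at least $c/2$, because $m(y)\ge c/4$ by Proposition~\ref{p.ball}(1). This proves (3).
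\end{proof}

Since $c\le\min_\gamma|X|$, any point of $\gamma$ can serve as $z$.

\section{The Bowen property}\label{s.bowen}

\begin{proof}[Proof of Theorem~\ref{t.bowen}]
Let $c$ be the constant of $K$, and let $C,r$ be given by Proposition~\ref{p.ball} for $c/2$. Fix $\rho\in(0,r]$ with $(1+L)C\rho\le\vep_0$, and put $r_K=\rho/(2C_1)\le\vep_0$. Let $t_0$ be given by Proposition~\ref{p.main} for $\delta=r_K$. For $t<t_0$ the conclusion holds with $\theta=0$ as soon as $C_K\ge\vep_0e^{2\eta t_0}$. So assume that $t\ge t_0$.

Proposition~\ref{p.main}, applied to a point of $\gamma$ and to $x$, gives $z\in W$ with
\begin{equation}\label{e.zx}
m(z_t)\ge c/2,\qquad d(z_s,x_s)\le r_Ke^{-4\eta s}\quad(s\ge0).
\end{equation}
In particular $d(y_t,z_t)\le2r_K=\rho/C_1$. By Proposition~\ref{p.ball}(3) and Lemma~\ref{l.cross}, there is a point $w\in W$ with
\[
w_t\in B_W(z_t,\rho)\cap\cF^s_\rho(y_t).
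\]
By Proposition~\ref{p.ball}(2), there is $\theta$ with $|\theta|\le C\rho\le1$ and
\begin{equation}\label{e.wz}
d(w_{s+\theta},z_s)\le C\rho\,e^{-2\eta(t-s)}\qquad(0\le s\le t).
\end{equation}
Thus $d(w_s,z_s)\le(1+L)C\rho\le\vep_0$. With~\eqref{e.zx} and $d_t(x,y)\le\vep_0$, this gives $d_t(w,y)\le3\vep_0$.

For every $s$, the points $w_s$ and $y_s$ lie in the same stable leaf. By~\eqref{e.L}, the function $s\mapsto d^s(w_s,y_s)$ is continuous on $[0,t]$. Wherever it is less than $r_0=7\vep_0$, it is at most $6\vep_0$, by the first inequality in~\eqref{e.stable}. It is less than $r_0$ at $s=t$, so it is at most $6\vep_0$ on the whole interval. In particular $w\in\cF^s_{r_0}(y)$, and
\begin{equation}\label{e.yw}
d(y_s,w_s)\le C_0r_0e^{-4\eta s}\qquad(s\ge0).
\end{equation}
Combining \eqref{e.zx}--\eqref{e.yw}, we obtain for $0\le s\le t$
\begin{align*}
d(y_s,x_{s-\theta})&\le d(y_s,w_s)+e^L\,d(w_{s+\theta},x_s)\\
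&\le(C_0r_0+e^Lr_K)\,e^{-4\eta s}+e^Le^{-2\eta(t-s)}.
\end{align*}
This is the required estimate, with $-\theta$ in place of $\theta$.
\end{proof}

\section{Specification}\label{s.spec}

\begin{proof}[Proof of Theorem~\ref{t.spec}]
Let $\delta>0$, and take $t_0,\tau$ from Proposition~\ref{p.main}. Let $t_i\ge t_0$ and $x^i\in\cG_{t_i}$ for $1\le i\le k$. Apply the proposition to a point of $\gamma$ and to $x^1$, obtaining $z^1\in W$. Given $z^i$, item (3) allows us to apply it to $z^i_{t_i}$ and $x^{i+1}$, obtaining $z^{i+1}\in W$ and $g_i\in[0,\tau]$. Put
\[
S_1=0,\qquad S_{i+1}=S_i+t_i+g_i,\qquad y^i=z^i_{-S_i}.
\]
Item (1) says that
\[
d(y^{i+1}_s,y^i_s)\le\delta e^{-2\eta(S_i+t_i-s)}\qquad\text{for }s\le S_i+t_i.
\]
Let $s\in[S_j,S_j+t_j]$. All the $t_i$ are at least $1$, so $S_i+t_i-s\ge i-j$ for $i\ge j$. Using also item (2), we get
\[
d(y^k_s,x^j_{s-S_j})\le d(y^j_s,x^j_{s-S_j})+\sum_{i=j}^{k-1}d(y^{i+1}_s,y^i_s)\le\delta+\frac{\delta}{1-e^{-2\eta}}.
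\]
The point $y^k$ lies in $W\subset\Lambda$. Since $\delta$ is arbitrary and $\eta$ is fixed, this proves (I).
\end{proof}

\appendix
\section{Order of the parameters}

\begin{enumerate}
\item $L$, $C_0$, $\eta$, $r_0$, $C_1$ and $\vep_0$ depend only on $X$ and $\Lambda$.
\item $C_2$, $C$, $r$ and $r_K$ depend in addition on the constant $c$ of the block, and $C_K$ depends on the block.
\item In Proposition~\ref{p.main}, the block and $\delta$ determine $\rho$, then $\tau$, then $t_0$. A transition may decrease $m$ by the factor $2e^{L\tau}$, and a segment of length at least $t_0$ restores it. For this reason $r$ does not depend on $\tau$.
\item In the proof of Theorem~\ref{t.criterion}, the constants $V$, $b$, $t_0$, $\tau$, $\zeta$ and $Q$ come first. They are followed by $\beta$, then by $B$, $A$ and $A'$, then by $T$. Finally $N\to\infty$.
\end{enumerate}

\end{document}
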